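\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
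\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title[Finite F-representation type in dimension one]
{A criterion for finite F-representation type in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finitely generated modules over an arbitrary one-dimensional F-finite ring have finite F-representation type. The condition is that, at each singular point, a configuration of subspaces describing how the module is glued along the geometric branches is defined over a finite field. All modules satisfy it if and only if every closed point has at most three geometric branches or has residue field algebraic over $\F_p$. In higher dimension, we show that a union of linear subspaces over an algebraically closed field has finite F-representation type if and only if it is defined over a finite field.
\end{abstract}
\maketitle

\section{Introduction}
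A ring of prime characteristic $p$ has finite F-representation type, in the sense of Smith and Van den Bergh \cite{SV}, when all its Frobenius push-forwards are direct sums of modules from one finite list. This condition implies the rationality of Hilbert--Kunz multiplicities (Seibert \cite{Se}), the compatibility of tight closure with localization (Yao \cite{Y}), and the finiteness of the associated primes of local cohomology (Takagi--Takahashi \cite{TT}, Dao--Quy \cite{DQ}).

Shibuta \cite{Sh} studied one-dimensional complete local or graded domains. He proved that all finitely generated modules have finite F-representation type when the residue field is algebraically closed, and that the ring itself has it when the residue field is finite. He also found counterexamples with perfect residue field. Later work, such as that of Hara--Ohkawa \cite{HO}, Mallory \cite{M} and Hashimoto--Singh \cite{HS}, concerns higher dimension. To our knowledge, Shibuta's theorems have remained the strongest ones in dimension one.

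This paper settles the one-dimensional case. Let $R$ be a one-dimensional F-finite ring. It need not be local, graded or reduced, and its residue fields need not be perfect. To a finitely generated module $M$ and a maximal ideal $\m$ we attach a configuration $C_\m(M)$: a finite-dimensional vector space over the separable closure of $R/\m$, with one subspace for each geometric branch at $\m$. Our main results (Theorems \ref{main} and \ref{all}) are these:
\begin{enumerate}
\item $M$ has finite F-representation type if and only if every $C_\m(M)$ is defined over a finite field;
\item this holds if and only if all completions of $M$ have finite F-representation type, and then the push-forwards of $M$ are eventually periodic, up to multiplicities and projective modules over the normalization;
\item every finitely generated $R$-module has finite F-representation type if and only if, for each $\m$, either $R/\m$ is algebraic over $\F_p$ or $R$ has at most three geometric branches at $\m$.
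\end{enumerate}
Both finiteness theorems of \cite{Sh} are special cases of (3). For a separable binary form $g$, (1) says that $k[x,y]/(g)$ has finite F-representation type exactly when the cross-ratios of the roots of $g$ are algebraic over $\F_p$.

The last section carries the finite field case to arbitrary dimension in two ways. Over a complete local ring whose residue field is algebraic over $\F_p$, finite F-representation type of a module depends only on its restriction to the punctured spectrum (Theorem \ref{punctured}). A union of linear subspaces over an algebraically closed field has finite F-representation type if and only if it is defined over a finite field (Theorem \ref{arr}). The case of coordinate subspaces, that is, of Stanley--Reisner rings, is due to Kamoi \cite[Example 2.3.6]{Ka}.

Several ideas come from earlier work. The use of the conductor and of Frobenius twists of subspaces is taken from \cite{Sh}. Describing torsion-free modules by pairs of Artinian modules, and lifting automorphisms of determinant one, is classical; see Wiegand \cite{W} and \cite[Chapters 3 and 4]{LW}. The relation between summands of push-forwards and modules over their endomorphism rings goes back to \cite{SV}. The lowest degree argument in Theorem \ref{arr}\,(2) follows \cite[\S3]{HS}, where a transcendental parameter is used to construct an invariant ring without finite F-representation type.

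\section{Modules of finite F-representation type}
Apart from algebras of matrices or operators, rings are commutative, Noetherian and of characteristic $p$. We write $q=p^e$. For an $R$-module $M$, let ${}^eM$ be the group $M$ on which $x\in R$ acts as $x^q$. We always assume that $R$ is F-finite, meaning that ${}^1R$ is finitely generated; then $R$ is excellent \cite{Ku}. In the graded case ${}^eM$ is $\Q$-graded, all degrees being divided by $q$.

\begin{Definition}[\cite{SV,Y}]
A finitely generated module $M$ has \emph{finite F-representation type} (FFRT) if there are finitely generated modules $M_1,\dots,M_s$ such that each ${}^eM$ is isomorphic to a direct sum of copies of them. A graded module has \emph{graded FFRT} if the same holds in the category of $\Q$-graded modules, with shifts of the $M_i$ allowed.
\end{Definition}

For any fixed $e$, the module $M$ has FFRT if and only if ${}^eM$ does. The functor ${}^e(-)$ commutes with localization, and with strict henselization and completion of local rings, so these operations preserve FFRT. If $M$ has finite length, then ${}^eM$ is semisimple for $e\gg0$, and so $M$ has FFRT.

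We first record three elementary lemmas. For the second, compare \cite[Lemma 2.1]{HS}.

\begin{Lemma}\label{split}
Let $H$ be the largest submodule of finite length of a finitely generated module $M$. Then ${}^eM\cong{}^eH\oplus{}^e(M/H)$ for $e\gg0$.
\end{Lemma}
\begin{proof}
Let $I$ be the annihilator of $H$. By the Artin--Rees lemma, $H$ embeds in the finite length module $M/I^tM$ for some $t$. For $e\gg0$ the module ${}^e(M/I^tM)$ is semisimple, so it retracts onto ${}^eH$. Hence so does ${}^eM$.
\end{proof}

\begin{Lemma}\label{graded}
Let $R$ be $\N$-graded with $R_0$ a field. A finitely generated graded $R$-module $M$ has FFRT if and only if it has graded FFRT.
\end{Lemma}
\begin{proof}
Suppose that $M$ has FFRT. By the Krull--Schmidt theorem over the completion at $R_+$, there is a module $Y=\bigoplus_{e\le n}{}^eM$ such that every ${}^e\hat M$ is a summand of a direct sum of copies of $\hat Y$. Write $Y=\bigoplus Y_j$ with $Y_j$ graded indecomposable, and let $X$ be a graded indecomposable summand of some ${}^eM$. The composition map $\Hom(Y,X)\otimes_R\Hom(X,Y)\to\End(X)$ is graded and becomes surjective after completion, so it is surjective. Thus $\id_X$ is a sum of degree zero composites $X\to Y_j(d)\to X$. Since $\End(X)_0$ is local, one of them is invertible, and $X\cong Y_j(d)$. The converse is clear.
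\end{proof}

\begin{Lemma}\label{dedekind}
Let $B$ be a Dedekind domain of dimension one. The number $a=[\kappa:\kappa^p]$ is the same for the residue fields $\kappa$ of all maximal ideals. If $P$ is projective of finite rank $\rho$, then ${}^eP$ is projective of rank $(pa)^e\rho$, and $P$ has FFRT.
\end{Lemma}
\begin{proof}
The modules ${}^eP$ are torsion-free, hence projective. If $\kappa=B/\n$, then the rank of ${}^1B$ is the length of ${}^1(B/\n^p)$, which is $p[\kappa:\kappa^p]$. This proves all but the last assertion.

The exact functor ${}^1(-)$ acts on the Grothendieck group $\Z\oplus\Pic B$. It multiplies each class $[B/\n]$ by $a$, and these classes generate $\Pic B$. Put $\pi=\det P$ and $\delta=\det({}^1B)$. By induction,
\[
\det({}^eP)=a^e\pi+\rho a^{e-1}(1+p+\dots+p^{e-1})\delta .
\]
For $P\ne0$, both coefficients are at most the rank of ${}^eP$. A projective module is determined by its rank and determinant, so ${}^eP$ is a direct sum of invertible modules of classes $0$, $\pi$, $\delta$ and $\pi+\delta$.
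\end{proof}

The functor ${}^e(-)$ and the notion of FFRT also make sense for finite-dimensional representations of a finite quiver over an F-finite field $k$. Such a representation is \emph{defined over a finite field} if, in suitable bases, all its matrices have entries algebraic over $\F_p$.

\begin{Proposition}\label{quiver}
Let $k$ be separably closed, with $a=[k:k^p]<\infty$. For a finite-dimensional representation $X$ over $k$, the following are equivalent:
\begin{enumerate}
\item $X$ has FFRT;
\item $X$ is defined over a finite field;
\item ${}^nX\cong X^{\oplus a^n}$ for some $n\ge1$.
\end{enumerate}
These conditions pass to direct summands and to finite direct sums.
\end{Proposition}
\begin{proof}
In this proof we call $X$ \emph{constant} if it satisfies (2), that is, if $X\cong X_0\otimes_{\Fb}k$ for a representation $X_0$ over $\Fb$. If $X_0$ is indecomposable, then $\End(X_0)$ is the direct sum of $\Fb$ and a nilpotent ideal. Hence $\End(X_0\otimes k)$ is the direct sum of $k$ and a nilpotent ideal, and $X_0\otimes k$ is indecomposable. By Krull--Schmidt, summands of constant representations are therefore constant. Push-forwards of constant representations are constant as well, because ${}^1(X_0\otimes k)={}^1X_0\otimes_{\Fb}{}^1k$.

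If $X=X_0\otimes_{\F_{p^n}}k$, then ${}^nX=X_0\otimes_{\F_{p^n}}{}^nk\cong X^{\oplus a^n}$. So (2) implies (3), and (3) clearly implies (1). The remaining implication needs two claims.

\smallskip
\emph{Claim 1. If $X$ is a summand of ${}^nX$ for some $n\ge1$, then $X$ is constant.}

View a split injection $X\to{}^nX$ as a $p^n$-linear endomorphism $\phi$ of $X$. The $k$-spans of the images $\phi^m(X)$ form a decreasing sequence of subrepresentations. Let $Y$ be its stable value. Then $\phi(Y)$ spans $Y$. Lang's theorem (see \cite[Proposition 4.1.1]{Kz}) says that, for such an operator over a separably closed field, the fixed vectors form an $\F_{p^n}$-structure. Thus $Y=Y^\phi\otimes_{\F_{p^n}}k$ at every vertex. The arrows commute with $\phi$, so $Y$ is constant. For large $m$, the split injection $\phi^m:X\to{}^{nm}X$ factors through ${}^{nm}Y$. Hence $X$ is a summand of a constant representation.

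\smallskip
\emph{Claim 2. If $X$ is indecomposable and ${}^1X$ has a nonzero constant summand, then $X$ is constant.}

Put $L=k^{1/p}$, and let $X'$ be the representation over $L$ obtained from $X$ by letting $c\in L$ act as $c^p$. It is indecomposable, and its restriction to $k$ is ${}^1X$. Choose a constant indecomposable $E$ and $k$-linear morphisms $\iota:E\to X'$ and $\pi:X'\to E$ with $\pi\iota=\id$. Extend $\iota$ to an $L$-linear morphism $\iota':E\otimes_kL\to X'$. A nonzero $k$-linear form $\tau$ on $L$ identifies $L$ with $\Hom_k(L,k)$, so $\pi=(1\otimes\tau)\pi'$ for an $L$-linear morphism $\pi':X'\to E\otimes_kL$.

Write $\End(E)=k\oplus\mathfrak j$ with $\mathfrak j$ a nilpotent ideal. The map $1\otimes\tau$ sends $\pi'\iota'\in\End(E)\otimes_kL$ to $\id$. Hence $\pi'\iota'\notin\mathfrak j\otimes L$, and $\pi'\iota'$ is invertible. It follows that $X'\cong E\otimes_kL$. So $X'$, and therefore $X$, can be given by matrices over $\Fb$.

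\smallskip
Now assume (1). We may suppose that $X$ is indecomposable. Put $X^{(0)}=X$, and choose an indecomposable summand $X^{(j+1)}$ of ${}^1X^{(j)}$ for each $j$. By (1), $X^{(i)}\cong X^{(j)}$ for some $i<j$. Then $X^{(i)}$ is constant by Claim 1, and $X^{(i-1)},\dots,X^{(0)}$ are constant by Claim 2.
\end{proof}

A \emph{configuration} $(V;V_1,\dots,V_r)$ is a finite-dimensional vector space with $r$ subspaces. We identify it with the representation $(V\to V/V_i)_i$ of the quiver with $r$ arrows leaving one vertex. It is defined over a finite field exactly when $V$ has a basis in which each $V_i$ is spanned by vectors with coordinates in $\Fb$. For distinct lines in a plane, this means that all their cross-ratios lie in $\Fb$.

\section{One-dimensional case}
A one-dimensional ring is a finite product of Artinian rings and of one-dimensional rings with connected spectrum. Over an Artinian ring every finitely generated module has FFRT. So in this section $R$ is a one-dimensional F-finite ring with $\Spec R$ connected.

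Let $B$ be the normalization of $R_\red$. It is finite over $R$ and is a product of Dedekind domains. A finite extension of a field $k$ does not change $[k:k^p]$. By Lemma \ref{dedekind} and connectedness, this degree therefore has the same value $a$ at all maximal ideals of $R$ and $B$.

Let $\m$ be a maximal ideal of $R$ with residue field $k$, and let $A$ be the completion of the strict henselization of $R_\m$. Its residue field is a separable closure $k^s$ of $k$, and we fix a coefficient field $k^s\subset A$. The minimal primes $\p_1,\dots,\p_r$ of $A$ are the \emph{geometric branches} of $R$ at $\m$. Since $R$ is excellent, $B\otimes_RA$ is the normalization of $A_\red$. Thus
\[
B\otimes_RA=B_1\times\dots\times B_r,
\]
where $B_i$, the normalization of $A/\p_i$, is a discrete valuation ring.

\begin{Definition}
For a finitely generated $A$-module $N$, put
\[
Q_i=\ker(N\to N_{\p_i}),\qquad T_i=\bigcap_{j\ne i}Q_j,\qquad V=N/(T_1+\dots+T_r),
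\]
with $T_1=N$ if $r=1$. Let $V_i$ be the image of $Q_i$ in $V$. Since $(T_i)_{\p_i}=N_{\p_i}$, the module $V$ has finite length, so $C(N)=(V;V_1,\dots,V_r)$ is a configuration over $k^s$. For a finitely generated $R$-module $M$, we set $C_\m(M)=C(M\otimes_RA)$.
\end{Definition}

The construction commutes with direct sums. It also commutes with ${}^e(-)$, because localization does:
\begin{equation}\label{commute}
C_\m({}^eM)\cong{}^eC_\m(M).
\end{equation}
If $r=1$, then $C_\m(M)=0$. In particular, $C_\m(M)$ vanishes outside the finitely many singular points of $R_\red$.

\begin{Lemma}\label{compute}
Let $P_i$ be a free $B_i$-module of finite rank, and $L_i\subset P_i$ a submodule of finite colength. Put $P=\bigoplus P_i$ and $L=\bigoplus L_i$, and let $N$ be an $A$-module with $L\subset N\subset P$. Then $C(N)$ is defined over a finite field if and only if the representation $(N/L\to P_i/L_i)_i$ is.
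\end{Lemma}
\begin{proof}
Here $Q_i=\ker(N\to P_i)$ and $T_i=N\cap P_i$. Put $U=N/L$ and $W_i=P_i/L_i$. Let $W_i'=U\cap W_i=T_i/L_i$, and choose a vector space decomposition $W_i=W_i'\oplus E_i\oplus E_i'$ in which $W_i'\oplus E_i$ is the image of $U$. Then
\[
U=\bigoplus_iW_i'\oplus U',\qquad\text{where } U'=U\cap\bigoplus_iE_i .
\]
We have $U'\cong N/\sum T_i$ and $E_i\cong N/(Q_i+T_i)$, and these isomorphisms identify $(U'\to E_i)_i$ with $C(N)$. So $(U\to W_i)_i$ is the direct sum of $C(N)$ and of representations whose arrows are identities or zero. The lemma follows from Proposition \ref{quiver}.
\end{proof}

\begin{Theorem}\label{main}
For a finitely generated $R$-module $M$, the following are equivalent:
\begin{enumerate}
\item $M$ has FFRT;
\item the $\hat R_\m$-module $\hat M_\m$ has FFRT for every maximal ideal $\m$;
\item $C_\m(M)$ is defined over a finite field for every maximal ideal $\m$;
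\item there are $e\ge0$, $n\ge1$ and a finitely generated projective $B$-module $P'$ such that
\[
{}^{e+n}M\cong({}^eM)^{\oplus a^n}\oplus P'.
\]
\end{enumerate}
In particular, {\rm(3)} does not depend on the choice of coefficient fields. If $R$ is $\N$-graded with $R_0$ a field and $M$ is graded, these conditions are also equivalent to graded FFRT.
\end{Theorem}
\begin{proof}
The last sentence is Lemma \ref{graded}, and we have already noted that (1) implies (2). If (2) holds, then $M\otimes_RA$ has FFRT. So does $C_\m(M)$ by \eqref{commute}, and Proposition \ref{quiver} gives (3).

If (4) holds, then ${}^{e+n+j}M\cong({}^{e+j}M)^{\oplus a^n}\oplus{}^jP'$ for all $j\ge0$. Hence every push-forward of $M$ is a direct sum of copies of $M,{}^1M,\dots,{}^{e+n-1}M$ and of modules ${}^jP'$. Lemma \ref{dedekind} gives (1). It remains to deduce (4) from (3).

\smallskip
\emph{Step 1: pairs.}
Let $\Sigma$ be a finite set of maximal ideals of $R$ containing the support of $B/R_\red$. Let $J$ be the intersection of the maximal ideals of $B$ lying over $\Sigma$. Then $K=B/J$ is a finite product of fields, and $J^c\subset R_\red$ for some $c$.

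A \emph{pair} $(V\subset W)$ consists of a finitely generated $K$-module $W$ and an $R$-submodule $V$. An isomorphism of pairs is a $K$-linear isomorphism matching the submodules. A \emph{lattice pair} $(N\subset P)$ consists of a finitely generated projective $B$-module $P$ and an $R$-submodule $N\supset JP$. Its \emph{reduction} is the pair $X=(N/JP\subset P/JP)$.

The push-forward $({}^eN\subset{}^eP)$ is again a lattice pair, and its reduction is
\[
\bigl({}^e(N/J^{[q]}P)\subset{}^e(P/J^{[q]}P)\bigr).
\]
The smaller module contains the $K$-submodule $T={}^e(JP/J^{[q]}P)$, which has a $K$-linear complement in the larger one. Therefore
\begin{equation}\label{reduction}
\text{the reduction of }({}^eN\subset{}^eP)\text{ is isomorphic to }{}^eX\oplus(T\subset T).
\end{equation}

Let $H$ be the largest submodule of $M$ of finite length. For large $e_0$, the module $M'={}^{e_0}(M/H)$ is killed by the nilradical. Its associated primes are minimal, so it is torsion-free over $R_\red$. Let $BM'$ be the $B$-module it generates after tensoring with the total quotient ring of $R_\red$. This module is projective, and $J^cBM'\subset M'$. Pushing $M'\subset BM'$ forward by a Frobenius power with $q\ge c$ thus gives a lattice pair. So we have a lattice pair $(N\subset P)$ with $N={}^e(M/H)$. By Lemma \ref{split}, we may take $e$ so large that ${}^eH$ is semisimple and ${}^eM\cong{}^eH\oplus N$. These properties persist under further push-forward.

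\smallskip
\emph{Step 2: after a further push-forward, the reduction $X$ of $(N\subset P)$ satisfies ${}^nX\cong X^{\oplus a^n}$ for some $n\ge1$.}

Both $K=\prod K_\m$ and $X=\bigoplus X_\m$ decompose according to the ideals $\m\in\Sigma$. Fix $\m$, put $k=R/\m$, and let $K'_\m\subset K_\m$ be the product of the separable closures of $k$ in the factors of $K_\m$. The ring $K_\m\otimes_kk^s=\prod_iB_i/JB_i$ has $r$ local factors. Its subring $K'_\m\otimes_kk^s$ is a product of copies of $k^s$. This subring contains a Frobenius power of every element, hence all idempotents. So
\begin{equation}\label{etale}
K'_\m\otimes_kk^s=(k^s)^r,
\end{equation}
with one factor for each geometric branch.

For the moment, remember only the $K'_\m$-structure on $X_\m=(V\subset W)$. A $k$-linear map from a vector space to a $K'_\m$-module is the same as a module over the finite-dimensional $k$-algebra
\[
\Lambda=\begin{pmatrix}k&0\\ K'_\m&K'_\m\end{pmatrix}.
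\]
By \eqref{etale}, modules over $\Lambda\otimes_kk^s$ are representations of our quiver with $r$ arrows. In these terms $X_\m\otimes_kk^s$ is the representation which Lemma \ref{compute} attaches to
\[
JP\otimes_RA\subset N\otimes_RA\subset P\otimes_RA.
\]
Since $H\otimes_RA$ lies in every $T_i$, we have $C_\m(M/H)=C_\m(M)$, and so $C_\m(N)\cong{}^eC_\m(M)$. By (3) and Lemma \ref{compute}, $X_\m\otimes_kk^s$ is defined over a finite field. Proposition \ref{quiver} now gives, for all sufficiently divisible $n$,
\[
({}^nX_\m)\otimes_kk^s\cong{}^n(X_\m\otimes_kk^s)\cong(X_\m\otimes_kk^s)^{\oplus a^n}.
\]
The first map is $w\otimes\lambda\mapsto w\otimes\lambda^{p^n}$. It is bijective because $k^s/k$ is separable algebraic, and it respects the vertices because Frobenius fixes idempotents.

By the Noether--Deuring theorem \cite[(19.25)]{La}, finite-dimensional $\Lambda$-modules which become isomorphic over an extension field are isomorphic. Hence ${}^nX_\m\cong X_\m^{\oplus a^n}$ by a $K'_\m$-linear map. Choose one $n$ which works for all $\m\in\Sigma$, and choose $j$ with $K_\m^{p^j}\subset K'_\m$ for all $\m\in\Sigma$. After applying ${}^j(-)$, our maps become $K$-linear. So ${}^n({}^jX)\cong({}^jX)^{\oplus a^n}$ as pairs. Moreover, ${}^nT\cong T^{\oplus a^n}$ for every finitely generated $K$-module $T$. By \eqref{reduction}, replacing $(N\subset P)$ by $({}^jN\subset{}^jP)$, and $e$ by $e+j$, completes this step.

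\smallskip
\emph{Step 3: lifting.}
Put $b=a^n$. On each factor of $B$, the rank of ${}^nP$ is $p^nb$ times that of $P$. By the classification of projective modules over Dedekind domains, we may write
\[
\tilde P:={}^nP=P^{\oplus b}\oplus P',
\]
where $P'$ is projective and is nonzero on every factor on which $\tilde P$ is nonzero. Consider the two submodules $N_1={}^nN$ and $N_2=N^{\oplus b}\oplus P'$ of $\tilde P$. By \eqref{reduction} and Step 2, the reductions of $(N_1\subset\tilde P)$ and $(N_2\subset\tilde P)$ have the form $X^{\oplus b}\oplus(T\subset T)$ and $X^{\oplus b}\oplus(T'\subset T')$, with $T'=P'/JP'$. Counting dimensions over the factors of $K$ shows that $T\cong T'$. Hence some $K$-linear automorphism $\gamma$ of $\tilde P/J\tilde P$ carries $N_1/J\tilde P$ onto $N_2/J\tilde P$.

An automorphism of $P'/JP'$, extended by the identity, preserves $N_2/J\tilde P$. Composing $\gamma$ with a suitable one, we may assume that $\det\gamma=1$. On each factor of $B$, write $\tilde P$ as a direct sum of invertible modules $I_s$. Since $K$ is a product of fields, $\gamma$ is a product of elementary automorphisms $1+\bar u$, with $\bar u:I_s/JI_s\to I_t/JI_t$ and $s\ne t$. Each $\bar u$ lifts to a map $u:I_s\to I_t$, and $1+u$ is invertible. So $\gamma$ lifts to an automorphism of $\tilde P$. This automorphism carries $N_1$ onto $N_2$, because both contain $J\tilde P$.

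We have shown that ${}^nN\cong N^{\oplus b}\oplus P'$. As ${}^eH$ is semisimple, also ${}^n({}^eH)\cong({}^eH)^{\oplus b}$. Adding these isomorphisms gives (4).
\end{proof}

The criterion is easy to apply in examples.

\begin{Example}\label{forms}
Let $k$ be an F-finite field, and let $g\in k[x,y]$ be a form which factors over $k^s$ into $r\ge4$ pairwise non-proportional linear forms $\ell_i$. Then $R=k[x,y]/(g)$, or its completion at the origin, has FFRT if and only if all cross-ratios of the $\ell_i$ are algebraic over $\F_p$.

Indeed, only the origin $\m$ is singular. There $A=k^s[[x,y]]/(g)$, $Q_i=(\ell_i)$ and $T_i=(g/\ell_i)$. So $C_\m(R)$ is graded, and its summand of degree one is a plane with the $r$ lines $k^s\ell_i$. This proves necessity. Conversely, if the cross-ratios are algebraic, then after a linear change of coordinates over $k^s$ all the ideals $(\ell_i)$ are defined over $\Fb$, and so is $C_\m(R)$.

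This explains \cite[Example 3.3]{Sh}, where $p=2$ and $g(x,1)=x^4+x^2+ux+1$ with $u$ transcendental. The roots are a translate of $\{0,\beta_1,\beta_2,\beta_3\}$, where the $\beta_i$ are the roots of $x^3+x+u$, and their cross-ratio is $(\beta_2/\beta_3)^2$. If it were algebraic, the relations $\sum\beta_i=0$ and $\sum_{i<j}\beta_i\beta_j=1$ would make the $\beta_i$ algebraic, and hence also $u=\beta_1\beta_2\beta_3$.
\end{Example}

\begin{Example}
Let $k$ be algebraically closed, let $h=\prod_{i=1}^4(t-\lambda_i)$ with distinct $\lambda_i\in k$, and put
\[
R=k+kh+kth+h^2k[t]\subset k[t].
\]
The only singular point is $\m=R\cap hk[t]$. Apply Lemma \ref{compute} with $P_i=k[[t-\lambda_i]]$ and $L_i=h^2P_i$, so that $P_i/L_i=k\oplus kh$. The representation obtained is the direct sum of $(k\to k)_i$ and of the plane $kh\oplus kth$ with the four lines $k(t-\lambda_i)h$. Thus $R$, or $R_\m$, has FFRT if and only if the cross-ratio of the $\lambda_i$ is algebraic over $\F_p$. In particular, \cite[Theorem 3.1]{Sh} does not extend to local domains which are not complete.
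\end{Example}

We can now characterize the rings over which the condition always holds.

\begin{Theorem}\label{all}
Every finitely generated $R$-module has FFRT if and only if, for each maximal ideal $\m$, either $R/\m$ is algebraic over $\F_p$ or $R$ has at most three geometric branches at $\m$.
\end{Theorem}
\begin{proof}
If $k=R/\m$ is algebraic over $\F_p$, then $k^s=\Fb$, and every configuration is defined over a finite field. Over any field, an indecomposable configuration with at most three subspaces is either one-dimensional or a plane with three distinct lines \cite{G}, so it is defined over $\F_p$. Sufficiency follows from Theorem \ref{main}.

Conversely, suppose that there are $r\ge4$ geometric branches at $\m$, and that $k$ contains an element $u$ transcendental over $\F_p$. We use $K'_\m\subset K_\m$ as in the preceding proof. By \eqref{etale}, an element $\alpha\in K'_\m$ has coordinates $\alpha_1,\dots,\alpha_r\in k^s$. Assume that they are distinct, and let $\chi(\alpha)$ be the cross-ratio of the first four. Let $N_\alpha\subset B$ be the inverse image of $k+k\alpha\subset K_\m$. Lemma \ref{compute}, with $P_i=B_i$ and $L_i=JB_i$, attaches to $N_\alpha\otimes_RA$ a representation on the plane $k^s\oplus k^s\alpha$ whose arrows have kernels $k^s(\alpha-\alpha_i)$. So $N_\alpha$ does not have FFRT if $\chi(\alpha)$ is transcendental.

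It remains to find such an $\alpha$. Since $k$ is infinite, $K'_\m$ is Zariski dense in $(k^s)^r$. Hence there are $\alpha',\alpha''\in K'_\m$, each with distinct coordinates, such that $\chi(\alpha')\ne\chi(\alpha'')$. Put $\alpha(s)=(1-s)\alpha'+s\alpha''$. Then $\chi(\alpha(s))$ is a nonconstant rational function of $s$. Its coefficients lie in a field $E$ which is finitely generated over $\F_p$ and contains $u$. For all but finitely many $j$, the element $\alpha(u^j)$ has distinct coordinates, and the values $\chi(\alpha(u^j))$ form an infinite subset of $E$. As $E\cap\Fb$ is finite, one of these values is transcendental.
\end{proof}

\section{Higher dimensional case}
When the residue field is algebraic over $\F_p$, gluing at the closed point is never an obstruction to FFRT, whatever the dimension.

\begin{Theorem}\label{punctured}
Let $(R,\m,k)$ be a complete local ring with $k$ algebraic over $\F_p$. Let $M$ and $N$ be finitely generated modules whose sheaves on $\Spec R\setminus\{\m\}$ are isomorphic. Then $M$ has FFRT if and only if $N$ does.
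\end{Theorem}
\begin{proof}
By Lemma \ref{split} and Krull--Schmidt, we may assume that $H^0_\m(M)=H^0_\m(N)=0$. Both modules then embed in the module of sections of the common sheaf, and $M\cap N$ has finite colength in each. So it suffices to treat an inclusion $N\subset M$ of finite colength. After a push-forward, we have an exact sequence
\[
0\to N\to M\to k^{\oplus\ell}\to0.
\]
Let $G$ be whichever of $M$ and $N$ is assumed to have FFRT, and let $G'$ be the other one. Put $E(-)=\Hom_R(-,k)$ if $G=M$, and $E(-)=\Ext^1_R(k,-)$ if $G=N$. The sequence is given by an element $\xi\in E(G)^{\oplus\ell}$.

Let $G_1,\dots,G_s$ represent the indecomposable summands of the modules ${}^eG$. Fix a coefficient field, an isomorphism ${}^1k\cong k$, and decompositions of $G$ and of each ${}^1G_i$ into copies of the $G_j$. The exact functor ${}^1(-)$ induces additive maps
\[
\sigma_i:E(G_i)\to E({}^1G_i)=\bigoplus_jE(G_j)^{\oplus n_{ij}}
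\]
with $\sigma_i(c^p\eta)=c\,\sigma_i(\eta)$ for $c\in k$. Choose a $k$-basis of each $E(G_i)$. Some finite field $\F\subset k$ contains the coordinates of $\xi$ and of the images of all basis vectors under the $\sigma_i$. Let $E_i$ be the $\F$-span of the basis of $E(G_i)$. It is a finite set, and $\sigma_i(E_i)\subset\bigoplus_jE_j^{\oplus n_{ij}}$.

By induction on $e$, the $e$-th push-forward of our sequence is given by a decomposition of ${}^eG$ into copies of the $G_i$, together with an element of $E_i^{\oplus\ell}$ for each copy of $G_i$. If two copies carry the same element, an elementary automorphism of $G_i\oplus G_i$ replaces one of the two elements by zero. That copy then splits off from ${}^eG'$. We repeat this until no two copies of any $G_i$ carry the same element. There are only finitely many possibilities for what remains, so $G'$ has FFRT.
\end{proof}

For instance, if such a ring $R$ is reduced and normal on its punctured spectrum, and its normalization has FFRT, then $R$ has FFRT. Example \ref{forms} shows that the assumption on $k$ cannot be dropped.

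We turn to unions of linear subspaces. Let $\F$ be a finite field, $k=\Fb$, and $S=k[x_1,\dots,x_n]$, with homogeneous maximal ideal $\m$. A nonzero linear form is \emph{rational} if its coefficients lie in $\F$. A \emph{rational linear ideal} is an ideal, possibly zero, generated by rational forms. Let $U\subset(\Frac S)^\times$ be the group generated by the rational forms.

Let $\cF$ be a finite set of $S$-submodules of $\Frac S$ of the form $uS$ or $uI$, where $u\in U$ and $I$ is a rational linear ideal. Denote by $\cA_e(\cF)$ the algebra of $S^q$-linear endomorphisms of $\Frac S$ which preserve every member of $\cF$. If $uS,uI\in\cF$, then this algebra acts on $Z(u,I)=uS/uI$, and hence on
\[
\Theta_j(u,I)=\Tor_j^{S^q}(Z(u,I),k).
\]

\begin{Lemma}\label{length}
If $uS,uI\in\cF$, then the length of $\Theta_j(u,I)$ over $\cA_e(\cF)$ is bounded independently of $e$.
\end{Lemma}
\begin{proof}
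We use induction on $d=\dim S/I$, for all $u$ and $\cF$ at once. Choose rational coordinates $y_1,\dots,y_{n-d},z_1,\dots,z_d$ with $I=(y)$. Multiplication by $u$ identifies $k[z]$ with $Z(u,I)$. On this module the $y_i^q$ act as zero and the $z_i^q$ form a regular sequence. The Koszul complex therefore shows that $\Theta_j(u,I)$ is a direct sum of $\binom{n-d}{j}$ copies of the $\cA_e(\cF)$-module
\[
L=\Theta_0(u,I)=k[z]/(z_1^q,\dots,z_d^q).
\]
So it suffices to bound the length of $L$. This is trivial for $d=0$. Let $d>0$.

We first construct operators. Let $h$ be the product of all rational forms outside $I$. Write each $v\in U$ as $v=v'v''$, where $v'$ involves only forms outside $I$ and $v''$ only forms in $I$. Any $\delta\in\End_{k[z^q]}(k[z])$ extends $k[y]$-linearly to $S$, and then to an endomorphism of $\Frac S$ which is linear over both $S^q$ and $k(y)$.

Write a member of $\cF$ as $\fa=vI'$, where $I'$ is $S$ or a rational linear ideal. Put $\fa^\circ=v''I'$ if $I'\subset I$, and $\fa^\circ=v''S$ otherwise. In both cases $\fa^\circ$ is generated by elements of $k(y)$, so $\delta(\fa^\circ)\subset\fa^\circ$. In the second case $h\in I'$. Hence there is an integer $m$, independent of $e$, such that
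\[
h^m\fa\subset\fa^\circ\quad\text{and}\quad h^m\fa^\circ\subset\fa\qquad\text{for all }\fa\in\cF.
\]
It follows that $h^m\delta h^m\in\cA_e(\cF)$. Enlarging $m$, we may assume that $g_1=h^m/u'$ and $g_2=h^mu'$ are products of rational forms outside $I$. The operator $h^m\delta h^m$ acts on $L$ as $g_1\delta g_2$. Since $k[z]$ is free over $k[z^q]$, the maps $\delta$ induce all $k$-linear endomorphisms of $L$. Therefore every $\cA_e(\cF)$-submodule $E\subset L$ satisfies
\begin{equation}\label{dichotomy}
E\subset(0:_Lg_2)\qquad\text{or}\qquad E\supset g_1L.
\end{equation}

For $w\in U$ and a rational form $\ell\notin I$, there is an exact sequence
\[
0\to Z(w\ell,I)\to Z(w,I)\to Z(w,I+\ell S)\to0.
\]
It is $\cA_e(\cF')$-linear as soon as $\cF'$ contains the submodules of $\Frac S$ involved. By the long exact sequence of Tor and the induction hypothesis, the kernel and cokernel of $\Theta_0(w\ell,I)\to\Theta_0(w,I)$ have bounded length over $\cA_e(\cF')$. Composing such maps, we find a finite set $\cF'\supset\cF$, independent of $e$, for which the same holds for
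\[
\Theta_0(u,I)\to\Theta_0(u/g_2,I)\qquad\text{and}\qquad\Theta_0(ug_1,I)\to\Theta_0(u,I).
\]
The kernel of the first map is $(0:_Lg_2)$, and the cokernel of the second is $L/g_1L$. A chain of $\cA_e(\cF)$-submodules of $L$ is also a chain of submodules over the subalgebra $\cA_e(\cF')$. By \eqref{dichotomy}, its length is bounded.
\end{proof}

\begin{Theorem}\label{arr}
Let $k$ be an F-finite field and $S=k[x_1,\dots,x_n]$.
\begin{enumerate}
\item Let $\fa\subset S$ be a finite intersection of ideals, each generated by products of linear forms with coefficients in a finite field $\F\subset k$. Then $R=S/\fa$ has FFRT.
\item Let $k$ be algebraically closed, and let $X_1,\dots,X_r\subset k^n$ be linear subspaces, none contained in another. The reduced coordinate ring $R$ of their union has FFRT if and only if, after a linear change of coordinates, all the $X_i$ are defined over a finite field.
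\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Write $R=R_\F\otimes_\F k$, where $R_\F$ is defined over $\F$ by the same products. Since ${}^eR={}^eR_\F\otimes_\F{}^ek$, it suffices to show that $R_\F$ has FFRT. For this we may take $k=\Fb$, so that ${}^eR\cong{}^eR_\F\otimes_\F k$.

Let $\cF$ consist of $S$, $0$ and the ideals $vS$, where $v$ runs through finitely many products that suffice to define $\fa$. The operators in $\cA_e(\cF)$ preserve $\fa$, so they induce endomorphisms of ${}^eR$. By Lemma \ref{length} with $u=1$ and $I=0$, there is a number $b$, independent of $e$, such that ${}^eR/\m\,{}^eR$ has length at most $b$ over
\[
\End_R({}^eR)=\End_{R_\F}({}^eR_\F)\otimes_\F k.
\]

We have ${}^eR_\F=\bigoplus_{j=0}^{q-1}N_j$, where $N_j$ is the $\N$-graded module with $[N_j]_d=[R_\F]_{dq+j}$. Let $Y$ be a graded indecomposable summand of some $N_j$. We claim that $Y$ has at most $b$ minimal generators. Write $\m$ also for the homogeneous maximal ideal of $R_\F$. Multiplying by the idempotent belonging to $Y$ shows that $(Y/\m Y)\otimes_\F k$ has length at most $b$ over $\End(Y)\otimes_\F k$. The image $\Gamma$ of $\End(Y)$ in $\End_\F(Y/\m Y)$ is a finite $\Z$-graded algebra whose degree zero part is local. Such an algebra is itself local \cite[\S3]{GG}. Its residue division ring is finite, hence commutative. So all simple $\Gamma\otimes_\F k$-modules have dimension one over $k$, and the claim follows.

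Choose $c\ge0$ such that all $H^i_\m(R_\F)$ vanish in degrees greater than $c$. Then $[H^i_\m(N_j)]_d=[H^i_\m(R_\F)]_{dq+j}=0$ for $d>c$. Hence $Y$ has Castelnuovo--Mumford regularity at most $c+n$. As a module over $\F[x_1,\dots,x_n]$, it therefore has at most $b$ generators, in degrees between $0$ and $c+n$, and its relations are generated in degrees at most $c+n+1$. As $\F$ is finite, there are only finitely many such modules up to isomorphism.

(2) Sufficiency follows from (1). Suppose that $R$ has FFRT, and let $\p_i\subset R$ be the prime of $X_i$. For a graded module $G$, each component $G_d$ carries the configuration of subspaces $G_d\cap\ker(G\to G_{\p_i})$. Let $C=(R_1;[\p_1]_1,\dots,[\p_r]_1)$ be this configuration for $G=R$ and $d=1$.

For $e\ge1$, the summand $N_1=\bigoplus_{d\ge0}R_{dq+1}$ of ${}^eR$ vanishes in negative degrees and has configuration ${}^eC$ in degree zero. By Lemma \ref{graded}, $N_1$ is a direct sum of shifts of modules from a finite list independent of $e$. Each of these summands contributes to degree zero either nothing or the configuration in its own lowest degree. Thus $C$ has FFRT, and it is defined over a finite field by Proposition \ref{quiver}.

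Finally, $R_1$ is the dual of $X_1+\dots+X_r$, and $[\p_i]_1$ is the annihilator of $X_i$. So $X_1+\dots+X_r$ has a basis in which all the $X_i$ are defined over a finite field. Extending it to a basis of $k^n$ gives the required coordinates.
\end{proof}

\end{document}
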